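\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of H\"ormander's Inequality\\ in de Branges Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Let $E$ be a Hermite-Biehler function without real zeros and let $f$ be a real entire function in $\mathcal{H}^{\infty}(E)$. Extending an inequality of H\"ormander, Bergman proved that around a point where $f/\abs{E}$ reaches its norm, $f$ lies above the real part of a suitable multiple of $E$. We give a short proof of this theorem which uses only the maximum principle and the Cauchy-Riemann equations. Instead of counting zeros, we follow the argument of $(1-i\varepsilon)E-f$ along the real axis. The same method gives an estimate between any two real points.
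\end{abstract}

\section{Introduction}

An entire function $f$ has exponential type at most $\sigma$ if $f(z) = O(e^{\tau\abs{z}})$ for every $\tau > \sigma$. Suppose such a function is real and bounded on $\mathbb{R}$, and that $f(\xi) = \norm{f}_{\infty}$ at a real point $\xi$. H\"ormander \cite{Hormander} proved that
\begin{equation}\label{eq:hormander}
    f(x) \geq \norm{f}_{\infty}\cos(\sigma(x-\xi)), \quad \abs{x-\xi} \leq \pi/\sigma.
\end{equation}
A recent account of this and related inequalities is given in \cite[Theorem 1.4]{Tao}.

Bergman \cite{Bergman} found the analogue of \eqref{eq:hormander} in de Branges spaces. To state it, put $f^{\#}(z) = \overline{f(\overline{z})}$ and call $f$ real if $f = f^{\#}$. The Hermite-Biehler class $HB$ consists of the entire functions $E$ with $\abs{E^{\#}} < \abs{E}$ in the upper half-plane $\mathbb{C}_{+}$. For $E \in HB$, an entire function $f$ belongs to $\mathcal{H}^{\infty}(E)$ when $f/E$ and $f^{\#}/E$ are bounded in $\mathbb{C}_{+}$, and its norm is $\norm{f/E}_{\infty}$, the supremum being taken over $\mathbb{R}$. For real $\alpha$ we define real entire functions $A_{\alpha}$ and $B_{\alpha}$ by
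\begin{equation*}
    e^{i\alpha}E = A_{\alpha} + iB_{\alpha},
\end{equation*}
and we omit the index when $\alpha = 0$. The purpose of this note is to give a simpler proof of the main result of \cite{Bergman}.

\begin{theorem}[Bergman]\label{thm:main}
    Assume that $E \in HB$ does not vanish on $\mathbb{R}$, that $f \in \mathcal{H}^{\infty}(E)$ is real, and that $f(\xi) = \norm{f/E}_{\infty}\abs{E(\xi)}$ at a point $\xi \in \mathbb{R}$. Choose $\alpha \in \mathbb{R}$ with $e^{i\alpha}E(\xi) > 0$, and let $b_{l} < \xi < b_{r}$ be the zeros of $B_{\alpha}$ adjacent to $\xi$. Then
    \begin{equation*}
        f(x) \geq \norm{f/E}_{\infty}A_{\alpha}(x), \quad b_{l} \leq x \leq b_{r}.
    \end{equation*}
\end{theorem}

If $B_{\alpha}$ has no zero on one side of $\xi$, the inequality holds on the whole of that half-line. The choice $E(z) = e^{-i\sigma z}$ gives \eqref{eq:hormander}. Theorem \ref{thm:main} is applied in \cite{Bergman} to the embedding $\mathcal{H}^{p}(E) \subset \mathcal{H}^{\infty}(E)$ and to the zeros of extremal functions for point evaluations.

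H\"ormander and Bergman both argue by counting zeros, and Bergman's is the only proof of Theorem \ref{thm:main} that we know of. With $\alpha = 0$ and $\norm{f/E}_{\infty} = 1$, it studies $f - E$, which vanishes at $\xi$. After setting aside a degenerate case, it shows that this function is Hermite-Biehler, that its real zeros are simple, and that $f - A$ vanishes to order exactly two at them. Interlacing of zeros then rules out a change of sign of $f - A$. Finally, the sign is determined by a local analysis at $\xi$, which rests on Hopf's lemma.

We shall work instead with
\begin{equation*}
    G = (1-i\varepsilon)E - f,
\end{equation*}
where the coefficient of $E$ has been moved off the unit circle \emph{along the tangent} at $1$. Since the coefficient is outside the circle, $G$ has no real zeros and turns clockwise about the origin. Since it is on the tangent, $G(\xi)$ is purely imaginary and $G/E$ stays in the closed right half-plane. These facts confine $G(x)$ to the closed left half-plane, which is the desired inequality up to a term that vanishes with $\varepsilon$. No multiplicities, interlacing, strict boundary inequalities or degenerate cases have to be considered.

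The clockwise turning, Lemma \ref{lemma:turning} below, is not new. That $\abs{G^{\#}} \leq \abs{G}$ in $\mathbb{C}_{+}$ is the easy case $\abs{\lambda} > 1$ of \cite[Lemma 1]{Bergman}, and we prove it in the same way. The idea belongs to Levin's theory of majorants \cite{Levin}. The passage from there to a monotone argument is the familiar monotonicity of the phase function \cite[Problem 48]{deBranges}. Our contribution is the tangential perturbation and the bound on $\arg G$, which together replace the rest of the proof.

\subsection{An Estimate Between Two Points}

The method does not need $f/\abs{E}$ to attain its norm. Let $\varphi = -2\arg E$ denote the phase function of $E$ on $\mathbb{R}$.

\begin{theorem}\label{thm:two_points}
    Assume that $E \in HB$ does not vanish on $\mathbb{R}$ and that $f \in \mathcal{H}^{\infty}(E)$ is real with $\norm{f/E}_{\infty} \leq 1$. Then
    \begin{equation*}
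        \left\lvert \arccos\frac{f(x)}{\abs{E(x)}} - \arccos\frac{f(\xi)}{\abs{E(\xi)}} \right\rvert \leq \frac{\varphi(x)-\varphi(\xi)}{2}, \quad -\infty < \xi < x < \infty.
    \end{equation*}
\end{theorem}

For $E(z) = e^{-i\sigma z}$ this is the integrated form of the inequality $(f')^{2} + \sigma^{2}f^{2} \leq \sigma^{2}$ of Duffin and Schaeffer \cite{DS}. Differential inequalities of this kind have long been studied for rational functions and for entire functions with a majorant, see \cite{BE, Levin, Olesov}, and we make no claim of priority for the statement. Theorem \ref{thm:two_points} is not used in the proof of Theorem \ref{thm:main}.

\subsection*{Notation}

If $F$ is continuous and zero-free on $\mathbb{R}$, then $\arg F$ stands for a continuous branch of its argument. By the maximum principle we mean the following statement: a bounded holomorphic function $F$ in $\mathbb{C}_{+}$ which is continuous up to $\mathbb{R}$, with $\abs{F} \leq 1$ there, satisfies $\abs{F} \leq 1$ in $\mathbb{C}_{+}$. It follows from the version for bounded domains by considering $F(z)/(1-i\delta z)$ and letting $\delta \downarrow 0$.

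\section{Proof of Theorem \ref{thm:main}}

We need one lemma.

\begin{lemma}\label{lemma:turning}
    Let $E$ and $f$ be as in Theorem \ref{thm:main}, or more generally as in Theorem \ref{thm:two_points}, with $\norm{f/E}_{\infty} \leq 1$. If $\abs{\lambda} > 1$, then $G = \lambda E - f$ has no real zeros and $\arg G$ is nonincreasing on $\mathbb{R}$.
\end{lemma}

\begin{proof}
    In the closed upper half-plane $E$ has no zeros, and $\abs{f} \leq \abs{E}$ by the maximum principle. Hence, in the same set,
    \begin{equation*}
        \abs{G} \geq (\abs{\lambda}-1)\abs{E} > 0, \qquad \abs{G^{\#}} = \abs{\overline{\lambda}E^{\#} - f} \leq (\abs{\lambda}+1)\abs{E}.
    \end{equation*}
    Thus $G^{\#}/G$ is bounded. It is unimodular on $\mathbb{R}$, so the maximum principle gives $\abs{G(x-iy)} \leq \abs{G(x+iy)}$ for $y > 0$. By the Cauchy-Riemann equations, $\partial_{x}\arg G = -\partial_{y}\log\abs{G} \leq 0$ on $\mathbb{R}$.
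\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    The case $f = 0$ is trivial. Multiplying $E$ by $e^{i\alpha}$ and $f$ by a positive constant, we may assume that $\alpha = 0$ and $\norm{f/E}_{\infty} = 1$, so that $f(\xi) = E(\xi) > 0$. Take $\arg E(\xi) = 0$. Since $B$ vanishes wherever $\arg E = \pm\pi$, continuity gives $\abs{\arg E} \leq \pi$ on $[b_{l}, b_{r}]$.

    Fix $x$ in this interval. Let $\varepsilon > 0$ if $x \geq \xi$ and $\varepsilon < 0$ if $x < \xi$, and put
    \begin{equation*}
        h = 1 - i\varepsilon - f/E, \qquad G = hE = (1-i\varepsilon)E - f.
    \end{equation*}
    On $\mathbb{R}$ we have $h \neq 0$ and $\re h \geq 0$, so we may take $\abs{\arg h} \leq \pi/2$ and $\arg G = \arg E + \arg h$. In particular, $\abs{\arg G(x)} \leq 3\pi/2$. On the other hand, $h(\xi) = -i\varepsilon$, and Lemma \ref{lemma:turning} with $\lambda = 1 - i\varepsilon$ yields
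    \begin{align*}
        \arg G(x) &\leq \arg G(\xi) = -\pi/2 && \text{if } x \geq \xi, \\
        \arg G(x) &\geq \arg G(\xi) = \pi/2 && \text{if } x < \xi.
    \end{align*}
    In both cases $\pi/2 \leq \abs{\arg G(x)} \leq 3\pi/2$, and therefore
    \begin{equation*}
        A(x) + \varepsilon B(x) - f(x) = \re G(x) \leq 0.
    \end{equation*}
    Letting $\varepsilon \to 0$ gives $f(x) \geq A(x)$.
\end{proof}

\begin{remark}
    In \cite{Bergman} the endpoints $b_{l}$ and $b_{r}$ are described as simple zeros. The proof above does not use this, and the two formulations agree because every real zero of $B_{\alpha}$ is simple. Indeed, $B_{\alpha}/A_{\alpha}$ is holomorphic near such a zero, and its imaginary part is negative in $\mathbb{C}_{+}$ because $4\im(A_{\alpha}\overline{B_{\alpha}}) = \abs{E}^{2} - \abs{E^{\#}}^{2}$. Near a multiple zero the imaginary part would take both signs in $\mathbb{C}_{+}$.
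\end{remark}

\section{Proof of Theorem \ref{thm:two_points}}

We repeat the argument with another choice of $\lambda$, again made so that $G(\xi)$ is purely imaginary.

\begin{proof}[Proof of Theorem \ref{thm:two_points}]
    Rotate $E$ so that $\arg E(\xi) = 0$, and put
    \begin{equation*}
        \psi = \arccos(f/\abs{E}), \qquad \theta = -\arg E(x) = \frac{\varphi(x)-\varphi(\xi)}{2}.
    \end{equation*}
    Lemma \ref{lemma:turning}, applied to the zero function, shows that $\theta \geq 0$. Changing the sign of $f$ turns $\psi$ into $\pi - \psi$, so it is enough to prove that $\psi(x) \leq \psi(\xi) + \theta$. We may assume that $\psi(\xi) + \theta < \pi$. For $\varepsilon > 0$ let
    \begin{equation*}
        \lambda = e^{-i\psi(\xi)} - i\varepsilon = \abs{\lambda}e^{-i\beta}, \quad 0 < \beta < \pi.
    \end{equation*}
    Then $\abs{\lambda} > 1$. As $\varepsilon \to 0$ we have $\abs{\lambda} \to 1$ and $\beta \to \psi(\xi)$, so $\beta + \theta \leq \pi$ for small $\varepsilon$.

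    On $\mathbb{R}$ the function $h = \lambda - f/E$ takes values in the closed disc with centre $\lambda$ and radius $1$, so we may take $\abs{\arg h + \beta} < \pi/2$. Since $h(\xi) = -i(\sin\psi(\xi) + \varepsilon)$, this branch has $\arg h(\xi) = -\pi/2$. With $G = hE$ and $\arg G = \arg E + \arg h$, Lemma \ref{lemma:turning} gives
    \begin{equation*}
        -\frac{3\pi}{2} \leq -\theta - \beta - \frac{\pi}{2} \leq \arg G(x) \leq \arg G(\xi) = -\frac{\pi}{2}.
    \end{equation*}
    Hence $\re G(x) \leq 0$, that is, $\abs{\lambda}\cos(\beta + \theta) \leq \cos\psi(x)$. In the limit we obtain $\cos(\psi(\xi) + \theta) \leq \cos\psi(x)$. Both angles lie in $[0,\pi]$, so $\psi(x) \leq \psi(\xi) + \theta$.
\end{proof}

\end{document}
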